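\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\wind}{\mathrm{wind}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[Invariant global surfaces of section]{Invariant global surfaces of section\\ without real holomorphic curves}
\author{Claude}
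\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Frauenfelder and Kang: if complex conjugation preserves a dynamically convex starshaped hypersurface in $\C^2$, then it preserves a disk-like global surface of section whose spanning orbit has Conley--Zehnder index 3 or 4. Stretching ordinary holomorphic spheres in $S^2\times S^2$ yields an orbit which either equals its mirror image or links it once. The symmetric orbit, its index and the invariant disk then come from a closed one-form and the topology of curves in an annulus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a Hamiltonian flow on a three-dimensional energy level has a disk-like global surface of section, its dynamics is encoded in an area preserving map of the disk. Hofer, Wysocki and Zehnder \cite{HWZ98} constructed such a disk for every starshaped hypersurface in $\C^2$ which is dynamically convex, that is, which has no periodic orbit of Conley--Zehnder index below 3. Frauenfelder and Kang \cite{FK16} proved that if the hypersurface is invariant under complex conjugation, then there is an invariant disk, spanned by an orbit of index 3 or 4. The purpose of this paper is to give a simpler proof of their theorem.

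The question comes from the restricted three body problem. Its regularized energy levels have this symmetry, and they are dynamically convex for a range of parameters \cite{AFFHvK12}. The return map of an invariant disk is reversible, which forces the number of symmetric periodic orbits to be two or infinite \cite{Kan18}.

The main difficulty is that the orbit found in \cite{HWZ98} need not be symmetric. Frauenfelder and Kang obtain a symmetric one by applying the stretching method of \cite{HWZ03} to real lines in $\mathbb{CP}^2$. Real curves need not be regular for a generic antiinvariant almost complex structure; only their halves are. Their proof therefore develops a theory of finite energy half-spheres, covering asymptotics, winding numbers, multiple covers and transversality. It also needs a spectral description of the Robbin--Salamon index, iteration inequalities for it, and a comparison with the Conley--Zehnder index. Kim \cite{Kim20} later gave another proof and weakened the hypotheses. He finds the symmetric orbit by a bubbling-off analysis and the invariant disk by means of the fast planes of \cite{Hry12}.

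We do not ask the holomorphic curves to be symmetric. We compactify $\C^2$ to $S^2\times S^2$ in such a way that conjugation exchanges the two rulings. A sphere of one ruling passes through a region whose mirror image it never enters, so the usual transversality theorem applies to it unchanged. Stretching then produces an unknotted orbit $P$ of index 3. Since the two rulings have intersection number one, $P$ either is symmetric or links its mirror image once.

The rest is elementary. The disk spanned by $P$ defines a closed one-form $\eta$ which is positive along the flow. If $\rho$ denotes the involution, then $\eta-\rho^*\eta$ is also positive along the flow, and it has an invariant leaf. When $P$ is symmetric, this leaf is the disk we want. Otherwise it is an annulus whose core is the fixed circle of $\rho$. The core meets its image under the return map for reasons of area, and a suitable intersection point lies on a symmetric unknotted orbit of index at most 4. This brings us back to the first case. No holomorphic curve with boundary and no Robbin--Salamon index appears.

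None of the results we quote involves an involution, and none is taken from \cite{FK16}. They are standard facts about holomorphic spheres and the theorem of Hryniewicz \cite{Hry14} describing which orbits span disks, with the boundary regularity proved in \cite{FH21}. The last step of \cite{FK16} also rests on \cite{Hry14}.

Several of our ideas have known sources. The index count for the stretched spheres is that of \cite{HWZ98,HWZ03}, and we pass to degenerate hypersurfaces as in \cite{HHR23}. Describing sections by closed one-forms and blowing up their boundary goes back to Schwartzman \cite{Sch57} and Fried \cite{Fri82}. Sections spanned by several unknotted orbits were obtained by adding the classes of their disks in \cite{HSS22}. Symmetric orbits have been found by intersecting symmetry lines since Birkhoff \cite{Bir15}; see also \cite{Kan18}. Our index bound uses the secant map from Hopf's proof of the Umlaufsatz \cite{Hop35}.

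\section{Statement of the results}

Let $\lambda=\frac12\sum_{j=1}^2(x_jdy_j-y_jdx_j)$ and $\omega=d\lambda$ on $\C^2$. Let $M\subset\C^2$ be a \emph{starshaped} hypersurface, that is, the boundary of a compact domain $W$ such that the radial vector field is transverse to $M$. We write $\alpha=\lambda|_M$ for the contact form, $\xi=\ker\alpha$ for the contact structure, $X$ for the Reeb vector field and $\phi^t$ for its flow. We orient $\xi$ by $d\alpha$ and $M$ by $\alpha\wedge d\alpha$. The hypersurface is {\bf dynamically convex} if $\mu_\CZ(P)\geq3$ for every periodic orbit $P$. It is \emph{nondegenerate} if no periodic orbit, simple or not, has $1$ as an eigenvalue of its linearized return map.

We call $M$ \emph{invariant} if complex conjugation preserves it, and then denote by $\rho$ the restriction of conjugation to $M$. It satisfies
$$
\rho^*\alpha=-\alpha,\qquad \rho\circ\phi^t=\phi^{-t}\circ\rho .
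$$
Its fixed point set is the circle $\Lambda=M\cap\R^2$, on which $\alpha$ vanishes. The \emph{mirror image} of a periodic orbit $P$ is the periodic orbit $\bar P(t)=\rho(P(-t))$. We say that $P$ is {\bf symmetric} if $P$ and $\bar P$ have the same image. Every periodic orbit which meets $\Lambda$ is symmetric.

\begin{Def}
An embedded closed disk $D\subset M$ is a {\bf disk-like global surface of section} if its boundary is a periodic orbit, called the \emph{spanning orbit}, its interior $\mathring D$ is transverse to $X$, and all other trajectories meet $\mathring D$ both in the future and in the past.
\end{Def}

\begin{Thm}[Frauenfelder--Kang]\label{thm:main}
Every invariant dynamically convex starshaped hypersurface $M\subset\C^2$ has a disk-like global surface of section $\DD$ such that $\rho(\DD)=\DD$ and the following hold.
\begin{itemize}
\item[1.] The spanning orbit has Conley--Zehnder index $3$ or $4$.
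\item[2.] The form $d\lambda$ is an area form on $\mathring\DD$, whose total area equals the period of the spanning orbit.
\item[3.] This area form is preserved by the first return map and reversed by $\rho$.
\end{itemize}
\end{Thm}

No nondegeneracy is assumed, and the disk we construct is smooth up to its boundary. Following \cite{HHR23}, we call a periodic orbit a {\bf Hopf orbit} if it is simple, unknotted and has self-linking number $-1$. We use the following result, in which $M$ need not be invariant.

\begin{Thm}[{\cite[Theorems 1.7 and 1.8]{Hry14}, \cite[Proposition 2.8]{FH21}}]\label{thm:Hry}
Let $P$ be a Hopf orbit on a dynamically convex starshaped hypersurface.
\begin{itemize}
\item[i)] $P$ spans a smooth disk-like global surface of section $D$ which is $\p$-strong. This means that in the torus of rays in $\xi|_P\cong TM|_P/TP$, the curve of rays pointing into $D$ is transverse to the linearized flow and meets each of its trajectories in the future and in the past.
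\item[ii)] The simple orbit through any fixed point of the return map of $\mathring D$ is a Hopf orbit.
\end{itemize}
\end{Thm}

If $D$ is oriented by $d\alpha$, then its oriented boundary is $P$ by Stokes' theorem, and $X$ crosses $\mathring D$ positively. Hence for every periodic orbit $Q$ disjoint from $P$, the linking number $\lk(Q,P)$ is the number of passages of $Q$ through $D$. In particular it is positive.

Theorem \ref{thm:main} is deduced in Section \ref{sec:gss} from three propositions. In each of them $M$ is invariant and dynamically convex.

\begin{Prop}\label{prop:A}
There is a Hopf orbit $P$ with $\mu_\CZ(P)=3$ which is symmetric or satisfies $\lk(P,\bar P)=1$.
\end{Prop}

\begin{Prop}\label{prop:B}
If some nonsymmetric Hopf orbit $P$ satisfies $\lk(P,\bar P)=1$, then there is a symmetric Hopf orbit $Q$ with $\mu_\CZ(Q)\leq4$.
\end{Prop}

\begin{Prop}\label{prop:C}
Every symmetric Hopf orbit spans a smooth $\rho$-invariant disk-like global surface of section.
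\end{Prop}

The existence of an invariant disk as in Proposition \ref{prop:C} is due to Kim \cite[Theorem 1.2]{Kim20}. We obtain it by averaging.

\section{Indices and nondegeneracy of periodic orbits}

\subsection{Conley--Zehnder index}
For $z\in M$ put $E_z=(-\bar z_2,\bar z_1)/|z|$. Then
$$
\ker\lambda_z=\R z\oplus\xi_z=\R z\oplus\C E_z,
$$
and projection along $z$ identifies $\xi_z$ symplectically with $\C E_z\cong\C$. Extending this identification by zero on $X$, we get a fibrewise linear map $\kappa:TM\to\C$ with kernel $\R X$. If $M$ is invariant, then $E_{\bar z}=\overline{E_z}$ gives
\begin{equation}\label{eq:kappa}
\kappa\circ T\rho=\bar\kappa .
\end{equation}

A \emph{linearized solution} along an orbit $P$ is a path $t\mapsto\kappa(T\phi^t(v))$ in $\C\setminus\{0\}$, where $v\in T_{P(0)}M\setminus\R X$. We say that a path in $\C\setminus\{0\}$ \emph{turns by} the total change of its argument. As in \cite{HWZ98,FK16}, the Conley--Zehnder index of a degenerate orbit is defined by lower semicontinuous extension. It is then characterized as follows \cite[Section 2.1]{Hry14}: for every $k\in\Z$,
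\begin{equation}\label{eq:CZ}
\mu_\CZ(P)\geq 2k+1\iff
\begin{array}{l}\text{every linearized solution along $P$ turns}\\ \text{by more than $2\pi k$ during one period.}\end{array}
\end{equation}
In particular, a multiple cover of an orbit of index at least $3$ has index at least $5$.

\subsection{Turning of embedded curves}
The next lemma will give the upper bound for the index in Proposition \ref{prop:B}.

\begin{Lemma}\label{lem:turn}
Let $\gamma_t:\R\to\C$, $t\in[0,1]$, be a smooth family of embeddings with $\gamma_0(s)=s$ and $\gamma_t(s+1)=\gamma_t(s)+1$. If $\gamma_1$ meets the real axis, then there is $s_1$ such that $\gamma_1(s_1)\in\R$ and the path $t\mapsto\gamma_t'(s_1)$ turns by at most $0$.
\end{Lemma}

\begin{proof}
The difference quotient
$$
q_t(s,s')=\frac{\gamma_t(s')-\gamma_t(s)}{s'-s},\qquad q_t(s,s)=\gamma_t'(s),
$$
is continuous and nowhere zero on $[0,1]\times\R^2$. It therefore has a continuous argument $\Theta_t(s,s')$ with $\Theta_0=0$. Since $q_t(s,s+1)=1$ for all $t$, we have $\Theta_1(s,s+1)=0$.

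Let $\Im\gamma_1$ attain its maximum at $s_0$, and let $s_1\geq s_0$ be the first parameter at which it vanishes. Then $\Im\gamma_1\geq0$ on $[s_0,s_1]$. Hence $\Im q_1\leq0$ along the two segments which lead from $(s_0,s_0+1)$ to $(s_0,s_1)$ and from there to $(s_1,s_1)$. Along this path $\Theta_1$ starts at $0$ and never enters $(0,\pi)$. Thus $\Theta_1(s_1,s_1)\leq0$.
\end{proof}

\subsection{Invariant perturbations}
The usual Kupka--Smale argument can be carried out among invariant hypersurfaces; compare \cite{Dev76}.

\begin{Lemma}\label{lem:bumpy}
Every invariant starshaped hypersurface is a $C^\infty$-limit of nondegenerate invariant ones.
\end{Lemma}

\begin{proof}
Under radial projection, invariant starshaped hypersurfaces correspond to the forms $e^f\alpha$ with $f\circ\rho=f$. Let $f$ vary in a separable Banach space $\FF$ which is continuously and densely included in the space of smooth invariant functions. The involution acts on a simple symmetric orbit as a reflection, so $\Lambda$ cuts such an orbit into two halves which are exchanged by $\rho$. Let $c$ be either such a half or a simple nonsymmetric orbit of $e^f\alpha$. Let $\Phi\in\SL(2,\R)$ be the linearized flow along $c$, where a closed $c$ is started on a fixed local transversal.

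Choose a flow box $\BB$ around an interior point of $c$, so small that $\rho(\BB)$ misses $\BB\cup c$. A variation of $f$ supported in $\BB$ becomes invariant when we add its mirror image, and the added term has no effect near $c$. Consider a variation which near $c$ has the form $\chi(t)H(x,y)$. Here $t$ is the flow coordinate, $\chi$ is a bump function of integral one, and $H$ is a polynomial of degree at most two in the transverse coordinates. To first order it changes the passage through $\BB$ by the Hamiltonian vector field of $\pm H$. So we can vary the transverse position of the end point of $c$ and the matrix $\Phi$ independently and in all directions. By density this can be done within $\FF$.

Locally $c$ is a solution of two equations in two unknowns. The unknowns are the starting point on the transversal, or else the starting point on $\Lambda$ and the length of $c$. By the previous paragraph the pairs $(f,c)$ form a separable Banach manifold, its projection to $\FF$ is Fredholm of index $0$, and $\Phi$ is a submersion on it.

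The linearized return map of the full orbit is $\Phi$ in the nonsymmetric case. By \eqref{eq:kappa} it is $I\Phi^{-1}I\Phi$ in the symmetric case, where $I=\mathrm{diag}(1,-1)$. In both cases its trace is a nonconstant polynomial function on $\SL(2,\R)$. Some iterate of the orbit is degenerate exactly when this trace lies in $2\cos(2\pi\Q)$, which confines $\Phi$ to countably many submanifolds of positive codimension. On their preimages the projection to $\FF$ has negative index. By the Sard--Smale theorem the corresponding functions $f$ form a meagre set.
\end{proof}

\section{Properties of finite energy spheres}

In this section $M$ is nondegenerate and no symmetry is involved. An almost complex structure on $\R\times M$ is \emph{cylindrical} if it is $\R$-invariant, maps the unit vector field of $\R$ to $X$, and restricts to a $d\alpha$-compatible structure on $\xi$. A \emph{finite energy sphere} is a nonconstant holomorphic map of finite Hofer energy defined on $S^2\setminus\Gamma$, where $\Gamma$ is a finite set of nonremovable punctures. It converges to a periodic orbit $P_z$ at each $z\in\Gamma$, and $\Gamma$ splits into the sets $\Gamma^\pm$ of positive and negative punctures.

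\subsection{Winding numbers}
Let $\tilde u$ be a finite energy sphere in $\R\times M$ which does not cover a trivial cylinder, and let $u$ be its $M$-component. We need the following results of Hofer, Wysocki and Zehnder \cite{HWZ96,HWZ95}. For iii) see also \cite[Theorems 2.3 and 2.6]{Sie11}.
\begin{itemize}
\item[i)] At each puncture $z$ the map $u$ approaches $P_z$ in the direction of a nowhere vanishing section of $P_z^*\xi$. The winding number $\wind(z)$ of this section with respect to $\kappa$ is at most $\frac12\mu_\CZ(P_z)$ if $z\in\Gamma^+$, and at least $\frac12\mu_\CZ(P_z)$ if $z\in\Gamma^-$.
\item[ii)] The zeros of $\kappa\circ Tu$ have positive multiplicities, whose sum is
$$
\sum_{z\in\Gamma^+}\wind(z)-\sum_{z\in\Gamma^-}\wind(z)-2+\#\Gamma .
$$
\item[iii)] If $\tilde u$ is an embedded plane whose asymptotic orbit $P$ is simple and has index $3$, then $u$ is an embedding into $M\setminus P$.
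\end{itemize}

\begin{Lemma}\label{lem:plane}
Suppose that $\tilde u$ has exactly one positive puncture, at a simple orbit $P$ of index $3$, and that the orbits at its negative punctures have index at least $3$. Then $\tilde u$ is an immersed plane. If it is embedded, then $P$ is a Hopf orbit.
\end{Lemma}

\begin{proof}
Let $m=\#\Gamma^-$. By i), the nonnegative number in ii) is at most $1-2m-2+(m+1)=-m$. Hence $m=0$, the map $\kappa\circ Tu$ has no zeros, and the winding number at the positive puncture is $1$.

For large $r$ the curve $u(\{|z|=r\})$ is therefore a push-off of $P$ which winds once with respect to $\kappa$. Its linking number with $P$ exceeds the self-linking number of $P$ by one. If $\tilde u$ is embedded, then by iii) this curve bounds an embedded disk disjoint from $P$. So $P$ is unknotted and has self-linking number $-1$.
\end{proof}

\subsection{Transversality}
Let $V$ be a compact symplectic four-manifold with concave boundary $M$, and let $\widehat V=((-\infty,0]\times M)\cup V$. Let $J_0$ be a compatible almost complex structure on $\widehat V$ which is cylindrical on the end. The standard transversality theorem reads as follows; see \cite{Dra04} and \cite[Lecture 7]{Wen16}.

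\begin{Thm}\label{thm:generic}
Let $U$ be an open set with closure in the interior of $V$. There is a compatible $J_1$, equal to $J_0$ outside $U$, for which every finite energy sphere $v$ with an injective point mapped to $U$ is regular. In particular, if $v$ has $k$ punctures, with asymptotic orbits $P_1,\dots,P_k$, then
$$
\Ind(v)=k-2+2c_1(v)-\sum_{i=1}^k\mu_\CZ(P_i)\geq0 .
$$
Here $c_1(v)$ is the Chern number relative to the trivialization of the end given by $X$ and $\kappa$.
\end{Thm}

\section{Holomorphic spheres in \texorpdfstring{$S^2\times S^2$}{S2 x S2}}

In the unitary coordinates $z=(z_1+iz_2)/\sqrt2$ and $w=(z_1-iz_2)/\sqrt2$, complex conjugation becomes
$$
\sigma(z,w)=(\bar w,\bar z).
$$
Choose $R$ so that $M$ lies in the bidisk $\Delta=\{|z|<R,\ |w|<R\}$. Equip $S^2=\C\cup\{\infty\}$ with a rotation invariant area form which is standard on the disk of radius $R$, and let $a$ be its total area. The product form on $Y=S^2\times S^2$ extends $\omega|_\Delta$, and we denote it by $\omega$ as well. The map $\sigma$ extends to an antisymplectic and antiholomorphic involution of $Y$. The classes $A=[S^2\times\mathrm{pt}]$ and $B=[\mathrm{pt}\times S^2]$ satisfy
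$$
A\cdot A=0,\qquad A\cdot B=1,\qquad c_1(A)=2,\qquad\sigma_*A=-B .
$$
Moreover $a=\omega(A)$ is the least positive area of an integral homology class. By Gromov's theorem, for every compatible almost complex structure on $Y$ each point lies on an embedded holomorphic sphere of class $A$; see \cite{Gro85} and \cite[Section 9.4]{MS12}.

\begin{Lemma}\label{lem:stretch}
Let $M\subset\Delta$ be invariant and nondegenerate, and suppose that all its orbits of period at most $a$ have index at least $3$. Then there is a Hopf orbit $P$ of index $3$ and period at most $a$ which is symmetric or satisfies $\lk(P,\bar P)\leq1$.
\end{Lemma}

\begin{proof}
\emph{Step 1: The almost complex structure.} Identify a collar of $M$ with part of $\R\times M$ by the Liouville flow. Choose a compatible $J_0$ on $Y$ with $\sigma^*J_0=-J_0$ which is cylindrical near $M$ and is the product structure outside a compact subset of $\Delta$. To obtain one, take on $\xi$ the complex structure defined by $\kappa$, patch the associated $\sigma$-invariant metrics, and apply polar decomposition. Put $V=Y\setminus\mathring W$ and
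$$
U=\{|z|>2R,\ |w|<R\},\qquad\text{so that}\qquad\sigma(U)=\{|z|<R,\ |w|>2R\}.
$$
Let $J_1$ be the perturbation of $J_0$ in $U$ given by Theorem \ref{thm:generic}. Define $J$ to be $-\sigma^*J_1$ on $\sigma(U)$ and $J_1$ elsewhere. Then $\sigma^*J=-J$, and the spheres $S^2\times\{w\}$ with $|w|=R$ are $J$-holomorphic.

\smallskip
\emph{Step 2: Stretching.} There are finitely many orbits of period at most $a$. Fix a point $x\in M$ on none of them. Insert a cylindrical neck $[-\ell,\ell]\times M$ along $M$. The stretched structure is again $\omega$-compatible once the neck is compressed into the collar. So there is an embedded holomorphic sphere of class $A$ through $(0,x)$. By SFT compactness \cite{BEHWZ03,CM05}, a subsequence of these spheres converges as $\ell\to\infty$ to a connected holomorphic building of genus zero. Its top level lies in $\widehat V$, and one of its levels in $\R\times M$ meets $\R\times\{x\}$.

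Each nonconstant component of the top level defines a class in $H_2(Y;\Z)$ when its ends are capped off in the ball $W$. The area of this class is positive, and it is at least the sum of the periods of the asymptotic orbits, which are the areas of the caps. These classes add up to $A$. Since $A$ has the least positive area, there is exactly one such component $v$, its class is $A$, and its asymptotic orbits $P_1,\dots,P_k$ have period at most $a$. It is somewhere injective because $A$ is primitive, and $k\geq1$ because the building is connected.

\smallskip
\emph{Step 3: The top level.} By $A\cdot A=0$ and positivity of intersections, $v$ misses the spheres $S^2\times\{w\}$ with $|w|=R$. It is connected and has an end at $M$, so it stays on the side $|w|<R$ of these spheres. Thus $v$ never enters $\sigma(U)$, and it is $J_1$-holomorphic. By $A\cdot B=1$ it meets $\{\infty\}\times S^2$, so it does enter $U$. Its injective points are dense, and Theorem \ref{thm:generic} applies. We have $c_1(v)=c_1(A)=2$, since every trivialization of the determinant line bundle over $M$ extends over $W$. Therefore
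$$
0\leq\Ind(v)=k+2-\sum_{i=1}^k\mu_\CZ(P_i)\leq2-2k .
$$
So $k=1$, and $P=P_1$ has index $3$. By \eqref{eq:CZ} the orbit $P$ is simple.

\smallskip
\emph{Step 4: The orbit $P$ is a Hopf orbit.} Since $x\notin P$, not every level in $\R\times M$ is the trivial cylinder over $P$. The highest level which is not has a single positive puncture, at $P$. Hence it has a single nonconstant component $\tilde u$, which does not cover a trivial cylinder because $P$ is simple. By Stokes' theorem the orbits at the negative punctures of $\tilde u$ have period at most $a$. Lemma \ref{lem:plane} shows that $\tilde u$ is an immersed plane, and it is somewhere injective because $P$ is simple. A double point of $\tilde u$ would thus be isolated and have positive intersection index, so it would persist in the embedded spheres which approximate $\tilde u$. Hence $\tilde u$ is embedded, and $P$ is a Hopf orbit by Lemma \ref{lem:plane}.

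\smallskip
\emph{Step 5: Linking.} Suppose that $P$ is not symmetric, and parametrize $v$ by $\C$. The plane $\bar v(\zeta)=\sigma(v(\bar\zeta))$ is $J$-holomorphic, has class $B$, and is asymptotic to $\bar P$, which is disjoint from $P$. The intersection number of two surfaces in $W$ bounded by $P$ and $\bar P$ is $\lk(P,\bar P)$. Capping off $v$ and $\bar v$ with such surfaces and using positivity of intersections, we find
\[
1=A\cdot B=v\cdot\bar v+\lk(P,\bar P)\geq\lk(P,\bar P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
By Lemma \ref{lem:bumpy} there are nondegenerate invariant hypersurfaces $M_n\subset\Delta$ converging to $M$. By the Arzel\`a--Ascoli theorem, any sequence of orbits of period at most $a$ on the $M_n$ has a subsequence converging smoothly to a periodic orbit on $M$. Since the index is lower semicontinuous and $M$ is dynamically convex, Lemma \ref{lem:stretch} applies to $M_n$ for large $n$. Let $P_n$ be the resulting orbits, and pass to a subsequence converging to an orbit $P$.

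Semicontinuity gives $\mu_\CZ(P)\leq3$. So $P$ has index $3$ and is simple. It is therefore transversely isotopic to the radial projection of $P_n$ for large $n$, and hence a Hopf orbit. If $P$ is not symmetric, then neither is $P_n$ for large $n$, and $\lk(P,\bar P)=\lk(P_n,\bar P_n)\leq1$. This linking number is positive by Theorem \ref{thm:Hry}.
\end{proof}

\section{Invariant global surfaces of section}\label{sec:gss}

From now on $M$ is invariant and dynamically convex.

\subsection{Closed one-forms}
Let $K$ be a finite union of simple periodic orbits. The \emph{blow-up} $M_K$ is obtained by replacing each point $p\in K$ with the circle of rays in $\xi_p$. We orient these circles by $d\alpha$ and call them \emph{meridians}. Their classes generate $H_1(M_K;\Z)$. The blow-up is a compact manifold with one boundary torus for each orbit. Near the boundary it has polar coordinates $(t,r,\vartheta)$, $r\geq0$, in which the blow-down map $\beta:M_K\to M$ is $(t,r,\vartheta)\mapsto(t,re^{i\vartheta})$.

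The Reeb flow lifts smoothly to $M_K$. On the boundary it is the linearized flow, so it maps meridians to meridians and preserves their orientations. If $\rho(K)=K$, then $\rho$ lifts too, and it reverses the orientations of the meridians. We use the same letters for the lifts.

\begin{Lemma}\label{lem:form}
For every Hopf orbit $P$ there is a closed one-form $\eta$ on $M_P$ such that $\eta(X)>0$ and the restriction of $\eta$ to each meridian is positive and has integral $1$.
\end{Lemma}

\begin{proof}
The disk $D$ of Theorem \ref{thm:Hry} lifts to a properly embedded disk $\widehat D\subset M_P$. Since $D$ is $\p$-strong, $\widehat D$ is transverse to $X$ up to the boundary. By compactness there is $T>0$ such that every trajectory in $M_P$ meets $\widehat D$ at some time in $[0,T]$. Each meridian crosses $\widehat D$ exactly once, transversely and in the same direction as $X$.

For $x\in M_P$ let $t_j(x)$ be the times at which $\phi^t(x)\in\widehat D$. By transversality they form a discrete set and are locally smooth functions of $x$. Choose a smooth compactly supported function $b\geq0$ on $\R$ which is positive on $[0,T]$ and has integral $1$, and put
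$$
\eta=-\sum_j b(t_j)\,dt_j .
$$
The sum is locally finite and does not depend on the numbering, so $\eta$ is a closed one-form on $M_P$. From $dt_j(X)=-1$ we get $\eta(X)=\sum_jb(t_j)>0$.

Let $x$ run once around a meridian. Then so does $\phi^t(x)$ for each fixed $t$, and it crosses $\widehat D$ once, in the direction of $X$. Hence the functions $t_j$ have negative derivative along the meridian, and together they take each real value exactly once. So $\eta$ is positive on the meridian, and its integral is $\int_\R b=1$.
\end{proof}

Since a meridian generates $H_1(M_P;\Z)$, we have $\int_Q\eta=\lk(Q,P)$ for every loop $Q$ in $M\setminus P$.

\begin{Lemma}\label{lem:fibre}
Let $\rho(K)=K$. Let $\zeta$ be a closed one-form on $M_K$ with $\zeta(X)>0$ and $\rho^*\zeta=-\zeta$, whose integral over each meridian is $1$. Then $\zeta=d\psi$ for a fibre bundle $\psi:M_K\to\R/\Z$ with $\psi\circ\rho=-\psi$, whose fibre $\Sigma=\psi^{-1}(0)$ meets $\Lambda\setminus K$. The surface $\Sigma$ is compact, connected and orientable, and $\pi_1(\Sigma)$ is the kernel of the surjection $\psi_*:\pi_1(M_K)\to\Z$.
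\end{Lemma}

\begin{proof}
The group of periods of $\zeta$ is $\Z$. Choose $x_0\in\Lambda\setminus K$ and put $\psi(x)=\int_{x_0}^x\zeta\in\R/\Z$. Then $\psi\circ\rho=-\psi$, since $\rho$ fixes $x_0$. The flow of $X/\zeta(X)$ maps fibres to fibres and provides local trivializations. The fibres are cooriented by $X$, and the remaining claims follow from the homotopy sequence of the bundle.
\end{proof}

\subsection{The invariant disk}

\begin{proof}[Proof of Proposition \ref{prop:C}]
Let $P$ be a symmetric Hopf orbit and let $\eta$ be as in Lemma \ref{lem:form}. The involution reverses both $X$ and the meridians. So the form
$$
\zeta=\tfrac12(\eta-\rho^*\eta)
$$
has all the properties listed in Lemma \ref{lem:form}, and Lemma \ref{lem:fibre} applies to it. As $P$ is unknotted, $\pi_1(M_P)=\Z$. Hence $\Sigma$ is simply connected, that is, a disk. It is $\rho$-invariant and transverse to $X$. Every trajectory meets it in the future and in the past, because $\zeta(X)$ has a positive lower bound.

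The map $\psi$ restricts to a diffeomorphism on each meridian, so each meridian crosses $\Sigma$ exactly once and transversely. The map $\beta$ collapses only the meridians, and its differential vanishes only on their tangent lines. Thus $\beta|_\Sigma$ is an injective immersion, and $\beta(\Sigma)$ is the required disk.
\end{proof}

\subsection{The invariant annulus}

\begin{proof}[Proof of Proposition \ref{prop:B}]
\emph{Step 1: The annulus.} Let $D$ and $\eta$ be the disk and the one-form associated with $P$, and put $N=M_{P\cup\bar P}$. The form $\eta$ lifts to $N$, where its integral is $1$ over the meridians of $P$ and $0$ over those of $\bar P$. Hence Lemma \ref{lem:fibre} applies to
$$
\zeta=\eta-\rho^*\eta .
$$
The orbit $\bar P$ passes through $D$ once. So the interior of $N$ is the mapping torus of an orientation preserving diffeomorphism of a once punctured disk, and $\pi_1(N)=\Z^2$. It follows that $\pi_1(\Sigma)=\Z$. Thus $\Sigma$ is an annulus, with one boundary circle on each boundary torus of $N$.

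The circle $\Lambda$ misses $P\cup\bar P$, and $\zeta$ vanishes on it because $\rho^*\zeta=-\zeta$. So $\Lambda$ lies in $\mathring\Sigma$. It does not bound a disk there, since $d\alpha$ is an area form on $\mathring\Sigma$ and $\int_\Lambda\alpha=0$. Hence $\Lambda$ is a core circle of $\Sigma$.

Let $\varphi^t$ be the flow of $X/\zeta(X)$. It maps $\Sigma$ to $\psi^{-1}(t)$ and satisfies $\rho\circ\varphi^t=\varphi^{-t}\circ\rho$. The return map $\varphi^1|_\Sigma$ preserves the orientation and each boundary circle, so it is isotopic to the identity and the bundle $\psi$ is trivial. We can therefore choose coordinates
$$
(\psi,s,h):N\longrightarrow\R/\Z\times\R/\Z\times[-1,1]
$$
in which $\Lambda=\{\psi=0,\ h=0\}$. Put $e=\kappa(T\beta\,\p_s)$ and $g=\kappa(T\beta\,\p_h)$. At interior points of $N$ these two complex numbers are linearly independent over $\R$, because the fibres are transverse to $X$. After replacing $h$ by $-h$ if necessary, we have $\Im(g/e)>0$ there.

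\smallskip
\emph{Step 2: The symmetric orbit.} The form $d\alpha$ vanishes on the cylinder swept out by $\Lambda$ under the flow, so $\int_{\varphi^1(\Lambda)}\alpha=\int_\Lambda\alpha$. If the core circles $\Lambda$ and $\varphi^1(\Lambda)$ were disjoint, they would bound an annulus of area zero in $\mathring\Sigma$. Hence they intersect.

Write the circle $\varphi^t(\Lambda)$ in the coordinate $s+ih$ and lift it to a curve $\gamma_t:\R\to\C$, starting from $\gamma_0(s)=s$. These curves satisfy the hypotheses of Lemma \ref{lem:turn}. Let $x\in\Lambda$ be the point with the parameter $s_1$ given by that lemma. Then $\varphi^1(x)\in\Lambda$, and therefore
$$
\varphi^{-1}(x)=\rho(\varphi^1(x))=\varphi^1(x).
$$
So $t\mapsto\varphi^t(x)$, $t\in[-1,1]$, parametrizes a symmetric periodic orbit $Q$. As $\rho$ reverses $Q$,
$$
2=\int_Q\zeta=2\int_Q\eta=2\,\lk(Q,P).
$$
Thus $Q$ passes through $D$ exactly once. It is simple, and it is a Hopf orbit by Theorem \ref{thm:Hry} ii).

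\smallskip
\emph{Step 3: The index.} We first compute the turning of $e$ along the chord $c(t)=\varphi^t(x)$, $t\in[0,1]$. The field $\p_h$ is transverse to $\p N$. So at the boundary point given by the ray through $v\in\xi$, the number $g$ is a nonzero real multiple of $\kappa(v)$. Hence $g$ has no zero on $N$ and winds once along each meridian. Its winding number along any loop is therefore the integral of $\zeta$. For loops in the interior the same holds for $e$, since $\Im(g/e)>0$. Close up $c$ by an arc in $\Lambda$. On this arc $\zeta$ vanishes, and $e$ is real by \eqref{eq:kappa}. Since $\int_c\zeta=1$, it follows that $e$ turns by exactly $2\pi$ along $c$.

Now consider $\nu(t)=\kappa(T\varphi^t(\p_s|_x))$. A time change alters the linearized flow only by multiples of $X$, so $\nu$ is a reparametrized linearized solution along $Q$. Writing $\gamma_t'(s_1)=p(t)+iq(t)$, we have along $c$
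$$
\nu/e=p+q\cdot g/e .
$$
At each time, $\nu/e$ and $p+iq$ either lie both in the open upper half-plane, or both in the open lower one, or are real and equal. So their continuous arguments, started at $0$, always lie between the same multiples of $\pi$. By the choice of $s_1$, the path $\nu/e$ turns by at most $0$. Hence $\nu$ turns by at most $2\pi$ on $[0,1]$.

Finally, $T\rho$ fixes $\p_s|_x\in T_x\Lambda$, so \eqref{eq:kappa} gives $\nu(-t)=\overline{\nu(t)}$. Thus $\nu$ turns by at most $4\pi$ on $[-1,1]$, which is one period of $Q$. By \eqref{eq:CZ} we conclude that $\mu_\CZ(Q)\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:A} and \ref{prop:B} give a symmetric Hopf orbit of index at most $4$. By dynamical convexity its index is $3$ or $4$, and by Proposition \ref{prop:C} it spans an invariant disk-like global surface of section $\DD$. The kernel of $d\alpha$ is spanned by $X$, which is transverse to $\mathring\DD$. So $d\lambda$ is an area form on $\mathring\DD$. By Stokes' theorem its total area is $\int_{\p\DD}\alpha$, the period of the spanning orbit. The return map preserves this form because the flow preserves $d\alpha$ and $\iota_Xd\alpha=0$. The involution reverses it because $\rho^*\alpha=-\alpha$.
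\end{proof}

\begin{Rmk}
In the proof of Proposition \ref{prop:C} every fibre of $\psi$ projects to a disk-like global surface of section, and $\rho$ maps $\psi^{-1}(\theta)$ to $\psi^{-1}(-\theta)$. So the construction also yields a symmetric open book as in \cite{FK16}, with invariant pages at $\theta=0$ and $\theta=\frac12$.
\end{Rmk}

\begin{thebibliography}{AFFHvK12}

\bibitem[AFFHvK12]{AFFHvK12} P. Albers, J. Fish, U. Frauenfelder, H. Hofer, O. van Koert, \emph{Global surfaces of section in the planar restricted 3-body problem}, Arch. Ration. Mech. Anal. 204 (2012), 273--284.

\bibitem[Bir15]{Bir15} G. D. Birkhoff, \emph{The restricted problem of three bodies}, Rend. Circ. Mat. Palermo 39 (1915), 265--334.

\bibitem[BEHWZ03]{BEHWZ03} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003), 799--888.

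\bibitem[CM05]{CM05} K. Cieliebak, K. Mohnke, \emph{Compactness for punctured holomorphic curves}, J. Symplectic Geom. 3 (2005), 589--654.

\bibitem[Dev76]{Dev76} R. Devaney, \emph{Reversible diffeomorphisms and flows}, Trans. Amer. Math. Soc. 218 (1976), 89--113.

\bibitem[Dra04]{Dra04} D. Dragnev, \emph{Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations}, Comm. Pure Appl. Math. 57 (2004), 726--763.

\bibitem[FH21]{FH21} A. Florio, U. Hryniewicz, \emph{Quantitative conditions for right-handedness of flows}, arXiv:2106.12512.

\bibitem[FK16]{FK16} U. Frauenfelder, J. Kang, \emph{Real holomorphic curves and invariant global surfaces of section}, Proc. Lond. Math. Soc. 112 (2016), 477--511; arXiv:1501.04853.

\bibitem[Fri82]{Fri82} D. Fried, \emph{The geometry of cross sections to flows}, Topology 21 (1982), 353--371.

\bibitem[Gro85]{Gro85} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

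\bibitem[HWZ95]{HWZ95} H. Hofer, K. Wysocki, E. Zehnder, \emph{Properties of pseudo-holomorphic curves in symplectisations II: Embedding controls and algebraic invariants}, Geom. Funct. Anal. 5 (1995), 270--328.

\bibitem[HWZ96]{HWZ96} H. Hofer, K. Wysocki, E. Zehnder, \emph{Properties of pseudoholomorphic curves in symplectisations I: Asymptotics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 337--379.

\bibitem[HWZ98]{HWZ98} H. Hofer, K. Wysocki, E. Zehnder, \emph{The dynamics on three-dimensional strictly convex energy surfaces}, Ann. of Math. 148 (1998), 197--289.

\bibitem[HWZ03]{HWZ03} H. Hofer, K. Wysocki, E. Zehnder, \emph{Finite energy foliations of tight three-spheres and Hamiltonian dynamics}, Ann. of Math. 157 (2003), 125--255.

\bibitem[Hop35]{Hop35} H. Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. 2 (1935), 50--62.

\bibitem[Hry12]{Hry12} U. Hryniewicz, \emph{Fast finite-energy planes in symplectizations and applications}, Trans. Amer. Math. Soc. 364 (2012), 1859--1931.

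\bibitem[Hry14]{Hry14} U. Hryniewicz, \emph{Systems of global surfaces of section for dynamically convex Reeb flows on the 3-sphere}, J. Symplectic Geom. 12 (2014), 791--862; arXiv:1105.2077.

\bibitem[HHR23]{HHR23} U. Hryniewicz, M. Hutchings, V. G. B. Ramos, \emph{Hopf orbits and the first ECH capacity}, arXiv:2312.11830.

\bibitem[HSS22]{HSS22} U. Hryniewicz, P. Salom\~ao, R. Siefring, \emph{Global surfaces of section with positive genus for dynamically convex Reeb flows}, J. Fixed Point Theory Appl. 24 (2022); arXiv:2012.12055.

\bibitem[Kan18]{Kan18} J. Kang, \emph{On reversible maps and symmetric periodic points}, Ergodic Theory Dynam. Systems 38 (2018), 1479--1498.

\bibitem[Kim20]{Kim20} S. Kim, \emph{Symmetric periodic orbits and invariant disk-like global surfaces of section on the three-sphere}, arXiv:2001.09714.

\bibitem[MS12]{MS12} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

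\bibitem[Sch57]{Sch57} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

\bibitem[Sie11]{Sie11} R. Siefring, \emph{Intersection theory of punctured pseudoholomorphic curves}, Geom. Topol. 15 (2011), 2351--2457.

\bibitem[Wen16]{Wen16} C. Wendl, \emph{Lectures on symplectic field theory}, arXiv:1612.01009.

\end{thebibliography}
\end{document}
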